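\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hl}{H^{(l)}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Scaling limits of CTQWs on unweighted graphs]{$p$-Adic Schr\"odinger equations, quantum walks on unweighted graphs, and the classification of their scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z\'u\~niga-Galindo conjectured that the Wick rotation of a $p$-adic heat equation is always a scaling limit of continuous-time quantum walks (CTQWs) on graphs. We prove this for every self-adjoint heat generator on an open subset of $\mathbb{Q}_p^N$, using only unweighted connected graphs of maximum degree three. We also determine all the scaling limits. The limits of Farhi--Gutmann walks are exactly the generators of symmetric sub-Markovian semigroups, conservative when the space has finite measure. The limits of adjacency walks are exactly the real self-adjoint operators, and planar graphs suffice. If edges may be oriented, every self-adjoint operator is a limit. In each case the hopping rates can be prescribed freely in an explicit range. Neither the ranges nor the degree bound can be improved.
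\end{abstract}

\maketitle

\section{Introduction}

In the 1980s, Vladimirov and Volovich began the study of quantum mechanics (QM) over the $p$-adic numbers, \cite{VV}. A decade later, Farhi and Gutmann introduced continuous-time quantum walks (CTQWs) by using the Laplacian of a graph as a Hamiltonian, \cite{FG}. Z\'u\~niga-Galindo linked the two subjects in \cite{Z}. He showed that certain $2$-adic Schr\"odinger equations with bounded Hamiltonians are scaling limits of CTQWs. He conjectured, at the end of Section 6 of that paper, that the same is true whenever the equation comes from a $p$-adic heat equation by a Wick rotation. The general case is listed as open in \cite{ZC}.

This article proves the conjecture and identifies all the equations that arise as scaling limits.

\subsection{Results}

Let $X\subset\mathbb{Q}_p^N$ be open. As in \cite{Z}, the vertices at level $l$ are balls of radius $p^{-l}$; there are $n_l$ of them. An unweighted graph on these vertices, with Laplacian $L$ and adjacency matrix $A$, and a single hopping rate $\gamma_l>0$ define two walks. The \emph{Farhi--Gutmann walk} has Hamiltonian $\gamma_lL$. The \emph{adjacency walk} has Hamiltonian $\gamma_l(2-A)$, where the constant $2$ only fixes a global phase.

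Theorem \ref{ThmA} states that $H$ is a scaling limit of Farhi--Gutmann walks if and only if $e^{-\tau H}$ is a symmetric sub-Markovian semigroup, conservative when $X$ has finite measure. So, for these walks, the conjecture has a converse. The graphs can be taken connected and of maximum degree three, for any prescribed rates with
\[
\gamma_l\to\infty,\qquad \gamma_l=o(p^{2Nl}).
\]
If $X$ has finite measure and $H$ has compact resolvent, the resolvents can be made to converge in norm. No kernel, regularity or boundedness is assumed for $H$.

Theorem \ref{ThmB} states that $H$ is a scaling limit of adjacency walks if and only if it commutes with complex conjugation. This covers heat equations with killing, singular potentials, and Hamiltonians unbounded from below. The graphs can be taken connected, planar and of maximum degree three, for any prescribed rates with
\[
\gamma_l\to\infty,\qquad \log\gamma_l=o(n_l).
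\]
With oriented edges, the same holds for every self-adjoint operator.

Theorem \ref{ThmC} shows that both ranges of rates are optimal, and that three cannot be replaced by two in either theorem. For example, the Taibleson--Vladimirov operator is a limit of Farhi--Gutmann walks on connected graphs of bounded degree exactly for the rates in the first range.

\subsection{Open problems}

Our theorems give no speed of convergence. It would be interesting to find the best speed for the Taibleson--Vladimirov operator on graphs of bounded degree. The proof of Theorem \ref{ThmA} uses expanders, and we do not determine which Hamiltonians are limits of Farhi--Gutmann walks on planar graphs.

\subsection{Further comments}

The walks in \cite{Z} come from compressing $H$ to a space of test functions. This requires the test functions to have finite energy, and it generally produces dense weighted matrices. We keep the vertex sets and the notion of limit of \cite{Z}, but not this discretization. In our walks all edges have the same strength, so $H$ is encoded entirely in which pairs of balls are adjacent.

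The constructions use little about $\mathbb{Q}_p^N$ beyond its nested partitions into sets of equal measure. Thus being a scaling limit of CTQWs does not single out a special class of $p$-adic models. The Hamiltonians that come from heat equations are singled out by the requirement that the walks be generated by Laplacians.

\subsection{Road map}

Section \ref{S2} fixes the notation, and Section \ref{S3} reviews earlier work. Section \ref{S4} defines the walks and their scaling limits. Sections \ref{S5} and \ref{S6} contain the two constructions, and Section \ref{S7} proves their optimality. The Appendix supplies the expanders used in Section \ref{S5}.

\section{Analysis on open subsets of $\mathbb{Q}_p^N$}\label{S2}

Fix a prime $p$, an integer $N\ge1$, and a non-empty open set $X\subset\mathbb{Q}_p^N$. We write $|B|$ for the Haar measure of $B$, with $|\mathbb{Z}_p^N|=1$, and $1_B$ for its characteristic function. Unless otherwise indicated, $\|\cdot\|$ is the norm of $L^2(X)$ or the operator norm. For background, see \cite{VVZ}.

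Let $G_l$ be the finite set of balls of radius $p^{-l}$ contained in $X\cap p^{-l}\mathbb{Z}_p^N$, and let $X_l$ be their union. Set
\[
h_l=p^{-Nl},\qquad n_l=\#G_l .
\]
The compact sets $X_l$ increase to $X$, so $n_lh_l\to|X|$. For $X=\mathbb{Z}_p$ we have $G_l=\mathbb{Z}_p/p^l\mathbb{Z}_p$. Only large $l$ will matter.

Let $\D_l\subset L^2(X)$ be the span of the characteristic functions of the balls in $G_l$. We regard its elements as functions on $G_l$, so that $\|u\|^2=h_l\sum_{x\in G_l}|u(x)|^2$. The orthogonal projection $P_l$ onto $\D_l$ averages over each ball of $G_l$. Since test functions are dense, $P_l\to1$ strongly.

\section{State of the art and motivations}\label{S3}

\subsection{$p$-Adic QM and CTQWs}

In \cite{Z}, the scaling limit is proved for the bounded operator attached to a fixed finite graph, and an extension to continuous kernels is indicated. Radial convolution operators are studied in \cite{ZC}, infinite wells in \cite{ZM}, and Dirac operators in \cite{ZJ}, \cite{ZD}. These works treat particular families of Hamiltonians, and their walks are generally weighted. Finite approximations of Schr\"odinger operators built from the Vladimirov operator were obtained earlier in \cite{BD}.

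\subsection{Approximation of Dirichlet forms}

The closest general result is due to Hinz and Teplyaev, \cite[Theorem 1.2]{HT}. Every Dirichlet form on a countably generated $\sigma$-finite measure space is a Mosco limit of energy forms of finite weighted graphs. Together with Trotter's theorem, this already gives a weak form of the conjecture, with arbitrary weights on vertices and edges and with cells that need not be balls. Subsection \ref{Sred} adapts their argument to balls, and we claim no novelty for that step. The contribution of Theorem \ref{ThmA} is to remove all weights, with the optimal degree and the optimal range of rates.

The use of massive pieces with thin connections to imitate a weighted graph is familiar from Colin de Verdi\`ere's work on prescribed spectra, \cite{CdV}. Camar-Eddine and Seppecher proved a Euclidean counterpart of the classification: in dimension at least three, the Mosco closure of the diffusion energies is the set of Dirichlet forms, \cite{CS}. There the diffusion coefficient is free to vary.

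\subsection{Gadgets}

Childs showed that CTQWs on unweighted graphs of degree three are universal for quantum computation, \cite{Childs}. His construction scatters wave packets; it does not approximate a prescribed unitary group. Section \ref{S6} borrows the idea of subdivision and crossing gadgets from the perturbative gadgets of Oliveira and Terhal for spin systems, \cite{OT}, although ours are exact and unweighted. It also uses the standard recursion for Green functions of rooted trees, as in \cite{Salez}. For oriented edges we use the Hermitian adjacency matrix of \cite{GM}; walks with complex hopping amplitudes were studied in \cite{Zim}.

\section{$p$-Adic Schr\"odinger equations and quantum networks}\label{S4}

\subsection{Heat equations and Wick rotation}

A self-adjoint operator $H\ge0$ on $L^2(X)$ is \emph{Markovian} if $0\le e^{-\tau H}f\le1$ for all $\tau>0$ and all $f\in L^2(X)$ with $0\le f\le1$. Then $\partial_\tau u=-Hu$ is a symmetric heat equation, and its Wick rotation is
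\begin{equation}\label{Sch}
\ii\,\partial_t\Psi=H\Psi .
\end{equation}
Every Feller semigroup that is symmetric for the Haar measure gives such an $H$. The basic example is the Taibleson--Vladimirov operator $D^\alpha$, $\alpha>0$, with symbol $\|\xi\|_p^\alpha$.

A self-adjoint operator is \emph{real} if it commutes with complex conjugation. Markovian operators are real.

\begin{remark}
Self-adjointness is part of the axioms used in \cite{Z}, and it cannot be dropped from the conjecture. Suppose that $-H$ generates a strongly continuous semigroup, and that for each initial datum $f\in\Dom(H)$ equation \eqref{Sch} has a solution which is a strong limit of unitary evolutions. The norm is then conserved, so $\langle Hf,f\rangle$ is real. Thus $H$ is symmetric. It has real points in its resolvent set, so it is self-adjoint.
\end{remark}

\subsection{Quantum networks}

All graphs are simple and unweighted. A graph on $G_l$ and a rate $\gamma_l>0$ determine the operators on $\D_l$
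\[
\Hl=\gamma_lL\quad\text{(Farhi--Gutmann walk)},\qquad
\Hl=\gamma_l(2-A)\quad\text{(adjacency walk)},
\]
where $(Lu)(x)=\sum_{y\sim x}(u(x)-u(y))$ and $(Au)(x)=\sum_{y\sim x}u(y)$.

When explicitly stated, we allow some edges of an adjacency walk to be oriented. An edge oriented from $x$ to $y$ gives $A_{xy}=\ii$ and $A_{yx}=-\ii$. Degree, connectedness and planarity refer to the underlying graph.

\subsection{Scaling limits}

Following \cite{Z}, a self-adjoint operator $H$ is the \emph{scaling limit} of the $\Hl$ if
\begin{equation}\label{Lim}
\lim_{l\to\infty}\big\|e^{-\ii tH}\Psi_0-e^{-\ii t\Hl}P_l\Psi_0\big\|=0
\quad\text{for all }t\in\mathbb{R},\ \Psi_0\in L^2(X).
\end{equation}
In particular, the Born probabilities of all Borel sets converge.

Extend $\Hl$ by zero on $\D_l^\perp$. Since $P_l\to1$ strongly, the standard results \cite[Theorems VIII.19--VIII.21]{RS} and \cite[Theorem IX.2.16]{Kato} give the following.

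\begin{lemma}\label{Trotter}
Condition \eqref{Lim} holds if and only if $(\Hl-\ii)^{-1}P_l\to(H-\ii)^{-1}$ strongly. For non-negative operators, it holds if and only if $(1+\Hl)^{-1}P_l\to(1+H)^{-1}$ strongly. It implies that the convergence in \eqref{Lim} is locally uniform in $t$, and that $\varphi(\Hl)P_l\to\varphi(H)$ strongly for every bounded continuous $\varphi$.
\end{lemma}

Taking $\varphi$ supported in an interval, we obtain:
\begin{equation}\label{spec}
\parbox{0.82\textwidth}{every open interval that meets the spectrum of $H$ contains an eigenvalue of $\Hl$ for all large $l$.}
\end{equation}

Choose a dense sequence $(f_j)_{j\ge1}$ in the unit sphere of $L^2(X)$, and put $\rho(R,R')=\sum_j2^{-j}\|(R-R')f_j\|$. On contractions, $\rho$ metrizes strong convergence, and $\rho(R,R')\le\|R-R'\|$. Write $R_l$ and $R$ for either pair of resolvents in Lemma \ref{Trotter}.

\begin{lemma}\label{select}
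Fix the rates, the type of walk, and a non-empty class of graphs on each $G_l$. Suppose that for every $\delta>0$ some sequence of graphs in these classes satisfies $\limsup_l\rho(R_l,R)\le\delta$. Then some such sequence satisfies $\rho(R_l,R)\to0$. The same holds with the operator norm in place of $\rho$.
\end{lemma}

\begin{proof}
There are finitely many graphs on $G_l$. Choose one in the class that minimizes the distance from $R_l$ to $R$.
\end{proof}

\section{Farhi--Gutmann CTQWs on graphs of degree three}\label{S5}

\begin{theorem}\label{ThmA}
Let $H$ be a self-adjoint operator on $L^2(X)$.
\begin{enumerate}
\item[(i)] If $H$ is a scaling limit of Farhi--Gutmann walks, then $H$ is Markovian, and $H1=0$ when $|X|<\infty$.
\item[(ii)] Conversely, assume that $H$ has these properties, and let $\gamma_l\to\infty$ with $\gamma_lh_l^2\to0$. Then there are connected graphs on $G_l$, of maximum degree at most three, such that $H$ is the scaling limit of $\Hl=\gamma_lL$.
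\item[(iii)] If in addition $|X|<\infty$ and $H$ has compact resolvent, the graphs can be chosen so that
\[
\|(1+\Hl)^{-1}P_l-(1+H)^{-1}\|\to0 .
\]
In particular, for every $j$, the $j$-th eigenvalue of $\Hl$ tends to the $j$-th eigenvalue of $H$.
\end{enumerate}
\end{theorem}

Part (i) is immediate. By \eqref{spec}, $H\ge0$. The operators $e^{-\tau\Hl}P_l$ preserve the inequalities $0\le f\le1$ and converge strongly to $e^{-\tau H}$. If $|X|<\infty$, they send $1$ to $1_{X_l}$, which tends to $1$. The rest of the section proves (ii) and (iii).

\subsection{Reduction to a weighted graph}\label{Sred}

Fix $\tau>0$ and a large $k$, and let $T=e^{-\tau H}$. The \emph{cells} are the balls $B_1,\dots,B_m$ of $G_k$, together with the open set $B_0=X\smallsetminus X_k$ if it is non-empty. Let $S$ be the span of the $1_{B_I}$ with $|B_I|<\infty$, and let $\Pi$ be the orthogonal projection onto $S$. We write $a=\sum a_I1_{B_I}\in S$, with the convention $a_0=0$ when $|B_0|=\infty$.

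Let $M$ be the operator $\tau^{-1}\Pi(1-T)\Pi$ on $S$. For cells of finite measure, put $t_{IJ}=\langle T1_{B_I},1_{B_J}\rangle\ge0$. For real $a\in S$, summing over these cells,
\[
\tau\langle Ma,a\rangle=\sum_{I<J}t_{IJ}(a_I-a_J)^2+\sum_I\Big(|B_I|-\sum_Jt_{IJ}\Big)a_I^2 .
\]
The coefficients in the last sum are non-negative because $H$ is Markovian. They vanish if $|X|<\infty$, because $T1=1$. If $|X|=\infty$, we regard them as the weights of edges to $B_0$, using $a_0=0$. In both cases,
\begin{equation}\label{Q}
\langle Ma,a\rangle=Q(a):=\sum_{I<J}w_{IJ}(a_I-a_J)^2,\qquad w_{IJ}\ge0,
\end{equation}
where the sum now runs over all cells.

\begin{lemma}\label{red}
For every $\delta>0$ there are $\tau$ and $k$ such that
\[
\rho\big((1+M)^{-1}\Pi,(1+H)^{-1}\big)\le\delta .
\]
If $H$ has compact resolvent, the same holds in operator norm.
\end{lemma}

\begin{proof}
Put $H_\tau=\tau^{-1}(1-T)$ and $H_{\tau,k}=\tau^{-1}(1-\Pi T\Pi)$. For $\lambda>0$ and $\mu=\tau^{-1}(1-e^{-\tau\lambda})$ we have
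\[
0\le\frac1{1+\mu}-\frac1{1+\lambda}\le\frac1\mu-\frac1\lambda\le\tau .
\]
Hence $\|(1+H_\tau)^{-1}-(1+H)^{-1}\|\le\tau$. Also
\[
(1+H_{\tau,k})^{-1}=(1+M)^{-1}\Pi+\tfrac{\tau}{1+\tau}(1-\Pi),
\]
and the last term has norm at most $\tau$. As $k\to\infty$, $\Pi\to1$ strongly because $S\supset\D_k$. So $H_{\tau,k}\to H_\tau$ strongly, and in norm if $T$ is compact. The same convergence holds for the resolvents. Take $\tau=\delta/3$ and then $k$ large.
\end{proof}

\subsection{Construction of the graphs}

Keep $\tau$ and $k$ fixed, and write $\gamma=\gamma_l$, $h=h_l$. The hypotheses on the rates say that $\max(1,\gamma h)=o(\sqrt\gamma)$. We can therefore choose integers $s=s_l$ with
\begin{equation}\label{s}
s\to\infty,\qquad \gamma h/s\to0,\qquad s^2/\gamma\to0 .
\end{equation}
For each pair of cells $I<J$ we use $q_{IJ}=\lfloor w_{IJ}s/(\gamma h)\rfloor+1$ paths, each with $s$ edges. Then
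\begin{equation}\label{q}
q_{IJ}\,\gamma h/s\to w_{IJ}.
\end{equation}
There are $O(s/(\gamma h))$ paths. Their interior vertices therefore have total measure $O(s^2/\gamma)\to0$, and we take them from $B_1$.

Let $C_I$ be the set of remaining vertices of $G_l$ in $B_I$. Its measure tends to $|B_I|$. On $C_I$ place a graph given by Lemma \ref{exp}. It is connected, its degrees are at most three, and at least half of its vertices have degree two. With $c>0$ an absolute constant, it satisfies
\begin{equation}\label{Poin}
c\sum_{x\in C_I}(u(x)-\bar u_I)^2\le\sum_{xy\text{ edge in }C_I}(u(x)-u(y))^2
\end{equation}
for real $u$, where $\bar u_I$ is the mean of $u$ on $C_I$.

Each path $\mathcal P$ assigned to the pair $I<J$ starts at a vertex $x_{\mathcal P}\in C_I$ and ends at a vertex $y_{\mathcal P}\in C_J$. We choose all these endpoints distinct and of degree two in their cells. This is possible because there are $o(1/h)$ paths. The resulting graph is connected and has maximum degree three.

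\subsection{Convergence of the energies}

For real $u\in\D_l$, put
\[
\E_l(u)=\langle\Hl u,u\rangle=\gamma h\sum_{xy\text{ edge}}(u(x)-u(y))^2 .
\]

\begin{lemma}\label{energy}
\begin{enumerate}
\item[(a)] For every real $a\in S$ there are real $v_l\in\D_l$ with $v_l\to a$ and $\E_l(v_l)\to Q(a)$.
\item[(b)] Let $u_l\in\D_l$ be real, with $\|u_l\|^2+\E_l(u_l)$ bounded. Every subsequence has a further subsequence along which $u_l$ converges weakly to some $a\in S$ and $\liminf\E_l(u_l)\ge Q(a)$. The convergence is strong if $|X|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v_l=a_I$ on $C_I$, and interpolate linearly along the paths. Then $\E_l(v_l)=\sum_{I<J}q_{IJ}(\gamma h/s)(a_I-a_J)^2$, which tends to $Q(a)$ by \eqref{q}. The functions $v_l-a$ are uniformly bounded and supported on sets whose measure tends to zero.

(b) Write $u=u_l$ and $\E=\E_l(u_l)$. By the Cauchy--Schwarz inequality, $\bar u_I^2|C_I|\le\|u\|^2$. So the means are bounded, and $\bar u_0\to0$ if $|B_0|=\infty$. Pass to a subsequence along which $\bar u_I\to a_I$ for all $I$. This defines $a\in S$. By \eqref{Poin},
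\begin{equation}\label{core}
h\sum_I\sum_{x\in C_I}(u(x)-\bar u_I)^2\le\frac{\E}{c\gamma}\to0 .
\end{equation}

If $z$ lies on a path $\mathcal P$ that starts in $C_I$, then
\[
(u(z)-\bar u_I)^2\le2(u(x_{\mathcal P})-\bar u_I)^2+2s\sum_{xy\text{ edge of }\mathcal P}(u(x)-u(y))^2 .
\]
Multiply by $h$ and sum over the interior vertices of all the paths. Since the endpoints are distinct, the result is at most $(2s/(c\gamma)+2s^2/\gamma)\E$, which tends to zero. The paths have vanishing measure and the means are bounded, so
\[
\Big\|u_l-\sum_I\bar u_I1_{C_I}\Big\|\to0 .
\]
If $|B_I|<\infty$, then $\bar u_I1_{C_I}\to a_I1_{B_I}$ strongly. If $|B_0|=\infty$, then $\bar u_01_{C_0}$ is bounded in $L^2(X)$ and tends to zero uniformly, hence weakly. This proves the stated convergence of $u_l$.

Finally, the Cauchy--Schwarz inequality along each path gives
\[
\frac{\gamma h}{s}\sum_{\mathcal P}(u(x_{\mathcal P})-u(y_{\mathcal P}))^2\le\E .
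\]
Replace each endpoint value by the mean of its cell. By the triangle inequality and \eqref{core},
\[
\Big(\sum_{I<J}q_{IJ}\frac{\gamma h}{s}(\bar u_I-\bar u_J)^2\Big)^{1/2}\le\E^{1/2}+\Big(\frac{2\E}{cs}\Big)^{1/2}.
\]
Now use \eqref{s} and \eqref{q}.
\end{proof}

\subsection{Scaling limit}

Let $f\in L^2(X)$ be real. The function $u_l=(1+\Hl)^{-1}P_lf$ minimizes
\[
F_l(u)=\E_l(u)+\|u\|^2-2\langle f,u\rangle
\]
over the real elements of $\D_l$, and $\E_l(u_l)+\|u_l\|^2\le\|f\|^2$. Similarly, $a^*=(1+M)^{-1}\Pi f$ is the unique minimizer of $F(a)=Q(a)+\|a\|^2-2\langle f,a\rangle$ over the real elements of $S$.

Take a subsequence and a limit $a$ as in Lemma \ref{energy}(b), and take $v_l\to a^*$ as in Lemma \ref{energy}(a). Then
\[
F(a)\le\liminf F_l(u_l)\le\limsup F_l(u_l)\le\lim F_l(v_l)=F(a^*).
\]
Hence $a=a^*$ and $\E_l(u_l)+\|u_l\|^2\to Q(a^*)+\|a^*\|^2$. Each of the two terms has lower limit at least its counterpart, so $\|u_l\|\to\|a^*\|$. Thus $u_l\to a^*$ strongly. The limit does not depend on the subsequence, and so
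\begin{equation}\label{RM}
(1+\Hl)^{-1}P_l\to(1+M)^{-1}\Pi\quad\text{strongly}.
\end{equation}
Lemmas \ref{red}, \ref{select} and \ref{Trotter} now give (ii).

Suppose that $|X|<\infty$. The convergence in Lemma \ref{energy}(b) is then strong, so the same argument applies when $f$ is replaced by a sequence $f_l$ converging weakly to $f$. It gives $(1+\Hl)^{-1}P_lf_l\to(1+M)^{-1}\Pi f$. Since $\Pi$ has finite rank, $(1+M)^{-1}\Pi f_l$ has the same limit. Every bounded sequence has a weakly convergent subsequence, so \eqref{RM} holds in norm. The norm versions of Lemmas \ref{red} and \ref{select} give (iii), and the eigenvalues converge by the min-max principle. \qed

\begin{remark}
The same graphs satisfy $e^{-\tau\Hl}P_l\to e^{-\tau H}$ strongly, so their classical random walks approximate the heat equation. If $V$ is a bounded real potential, then $H+V$ is the scaling limit of $\Hl+P_lVP_l$, by termwise convergence of the Dyson series.
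\end{remark}

\section{Adjacency CTQWs on planar graphs}\label{S6}

\begin{theorem}\label{ThmB}
Let $H$ be a self-adjoint operator on $L^2(X)$, and let $\gamma_l\to\infty$ with $\log\gamma_l=o(n_l)$.
\begin{enumerate}
\item[(i)] If $H$ is real, there are connected planar graphs on $G_l$, of maximum degree at most three, such that $H$ is the scaling limit of $\Hl=\gamma_l(2-A)$. Conversely, every scaling limit of real symmetric matrices is real.
\item[(ii)] If edges may be oriented, such graphs exist for every $H$.
\end{enumerate}
\end{theorem}

For the converse in (i), note that complex conjugation takes $e^{-\ii t\Hl}P_l$ to $e^{\ii t\Hl}P_l$. This relation passes to the limit, so $H$ is real.

We prove the two existence statements together. Each ball of a coarse partition is filled with cycles, on which the wavefunction is almost constant. The cycles are coupled by small graphs, each of which contributes a rank-one term of either sign. That term is exponentially small in the size of the graph, which accounts for the range of rates.

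\subsection{Gadgets}

A \emph{gadget} is a finite graph with some pairwise non-adjacent vertices of degree one marked as \emph{terminals}. Every other vertex $v$ is called \emph{inner} and carries a number $d(v)\in\frac12\mathbb{Z}$. A function $u$ on the gadget is \emph{balanced} if
\[
d(v)u(v)=\sum_{w\sim v}u(w)\quad\text{at every inner vertex }v .
\]
The \emph{input} at a terminal is the value of $u$ there, and the \emph{output} is the value at its neighbor. When $d\equiv2$, being balanced means that $(2-A)u$ vanishes at the inner vertices.

For $j\ge1$, a \emph{hub of length $j$} consists of a path $z,y_0,y_1,\dots,y_j$ of inner vertices, with one or two terminals joined to $z$. We set
\[
d(z)=0,\qquad d(y_0)=\tfrac12,\qquad d(y_\mu)=\tfrac52\quad(1\le\mu<j).
\]
The hub is \emph{positive} if $d(y_j)=\frac32$, and \emph{negative} if $d(y_j)=\frac52$.

\begin{lemma}\label{hub}
There is a real number $\theta$, of the same sign as the hub and with $4^{-j}/3\le|\theta|\le4^{-j}$, which has the following property. For any inputs, with sum $\sigma$, there is a balanced function with $u(z)=\theta\sigma$ and $|u(y_\mu)|\le3\cdot2^{-\mu}|\sigma|$.
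\end{lemma}

\begin{proof}
Put $\kappa=4^{-j}/2$ for the positive hub and $\kappa=-4^{-j}/4$ for the negative one. The sequence $g_\mu=2^{-\mu}+\kappa2^\mu$ satisfies $\frac52g_\mu=g_{\mu-1}+g_{\mu+1}$. We have $g_{j+1}=g_j$ in the positive case and $g_{j+1}=0$ in the negative case. So $d(y_j)g_j=g_{j-1}$ in both. Also $\frac12g_0=g_1-\frac32\kappa$. Therefore
\[
u(y_\mu)=-\frac{\sigma g_\mu}{1+\kappa},\qquad u(z)=\theta\sigma,\qquad\theta=\frac{3\kappa}{2(1+\kappa)},
\]
is balanced at every $y_\mu$. It is balanced at $z$ because $u(y_0)=-\sigma$. The bounds follow from $-\frac1{16}\le\kappa\le\frac18$ and $|g_\mu|\le2\cdot2^{-\mu}$ for $\mu\le j$.
\end{proof}

\subsection{Three local moves}

We describe three operations on a gadget drawn in the plane. Each takes place in a small disc and preserves connectedness. Each turns a balanced function into a balanced function with the same inputs and outputs.

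\emph{Subdivision.} Replace an edge $xy$ by a path $x,z_1,z_2,z_3,z_4,y$ with $d(z_\mu)=0$. Give the new vertices the values $u(y),-u(x),-u(y),u(x)$, in this order. Each new vertex has two neighbors with opposite values, and $x$ and $y$ see the same neighboring values as before.

\emph{Uncrossing.} Suppose that two edges cross. Subdivide both near the crossing, so that it involves only the two middle edges. Call these $x_1x_3$ and $x_2x_4$, with $x_1,\dots,x_4$ in cyclic order, and delete them. Add a central vertex with $d=1$, joined to all four $x_\mu$, and give it the value $\sum_\mu u(x_\mu)$. For each $\mu$ modulo $4$, add a vertex with $d=-1$, joined to $x_\mu$ and $x_{\mu+1}$, and give it the value $-u(x_\mu)-u(x_{\mu+1})$.

The five new vertices are balanced and can be drawn without crossings. The three new neighbors of $x_\mu$ have total value $u(x_{\mu+2})-u(x_\mu)$, whereas the deleted neighbor had value $u(x_{\mu+2})$. So lowering each $d(x_\mu)$ by one restores the balance.

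\emph{Splitting.} This move replaces an inner vertex by a tree in which $d\equiv2$ and all degrees are at most three.

Consider first a rooted tree with $d\equiv2$, whose root is joined to an outside vertex of value $1$. Say that it has \emph{response} $g$ if it carries a balanced function with value $g$ at the root. Suppose that the root has at most two children, whose subtrees have responses $g_1,g_2$, a missing child counting as $0$. If $g_1+g_2\neq2$, the tree has response $[g_1,g_2]=1/(2-g_1-g_2)$. Thus
\[
[0,0]=\tfrac12,\quad[\tfrac12,0]=\tfrac23,\quad[\tfrac12,\tfrac12]=1,\quad[1,\tfrac12]=2,\quad[1,\tfrac23]=3 .
\]
Attaching a tree of response $g$ to a vertex has the effect of lowering its $d$ by $g$. With one pendant tree, a vertex with $d=2$ can therefore act as if $d$ were $\frac32$, $0$ or $-1$.

Now let $v$ be an inner vertex with neighbors $w_1,\dots,w_e$ in cyclic order. Choose integers $\alpha,\beta\ge0$ with $2e+\frac32\alpha-\beta=d(v)$, and let $b=e+\alpha+\beta$. Replace $v$ by a path containing vertices $v_1,\dots,v_b$, with three intermediate vertices between $v_\mu$ and $v_{\mu+1}$. Join $v_\mu$ to $w_\mu$ for $\mu\le e$. Using pendant trees, make $\alpha$ of the other $v_\mu$ act as $\frac32$, the remaining $\beta$ act as $-1$, and all intermediate vertices act as $0$.

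Give every $v_\mu$ the value $u(v)$. To be balanced, $v_\mu$ needs its neighbors on the path to have total value $\varepsilon_\mu$. Here $\varepsilon_\mu=2u(v)-u(w_\mu)$ for $\mu\le e$, and $\varepsilon_\mu=\frac32u(v)$ or $-u(v)$ for $\mu>e$. Put $\sigma_\mu=\varepsilon_1+\dots+\varepsilon_\mu$. Then $\sigma_b=0$, because $u$ was balanced at $v$. Give the three vertices between $v_\mu$ and $v_{\mu+1}$ the values
\[
\sigma_\mu,\quad-u(v),\quad-\sigma_\mu .
\]
They are balanced, and so is $v_\mu$, since $\sigma_\mu-\sigma_{\mu-1}=\varepsilon_\mu$ with $\sigma_0=0$. This move creates no crossings. The number of new vertices is bounded in terms of $e$ and $d(v)$. So is the ratio of their values to the largest modulus of $u$ on $v$ and its neighbors.

\subsection{Construction of the graphs}

Fix $\delta>0$. Let $H_\Lambda$ be the bounded operator obtained from $H$ by truncating its spectral parameter to $[-\Lambda,\Lambda]$, and let $M=P_kH_\Lambda P_k$ on $\D_k$. Taking first $\Lambda$ and then $k$ large, we have
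\begin{equation}\label{Mdelta}
\rho\big((M-\ii)^{-1}P_k,(H-\ii)^{-1}\big)\le\delta,\qquad\rho(P_k,1)\le\delta .
\end{equation}
Let $B_1,\dots,B_m$ be the balls of $G_k$. We identify $a\in\mathbb{C}^m$ with $\sum a_I1_{B_I}$. Then $M$ is a Hermitian matrix, and it is real if $H$ is real. Write
\[
-M=\sum_vc_v\,vv^*,\qquad c_v\in\mathbb{R},
\]
where $v$ runs over the vectors $e_I$, $e_I+e_J$ and $e_I+\ii e_J$, with $I<J$. If $M$ is real, we omit the third kind. There are at most $m^2$ terms. Fix an integer $q\ge2m^2/\delta$. Below, the constants in $O(\cdot)$ may depend on $M$, $k$ and $q$, but not on $l$.

\emph{Parameters.} Write $\gamma=\gamma_l$, and let $\nu=h_k/h_l$ be the number of vertices in each $B_I$. Set
\[
r=\lceil\nu\gamma^{-1/3}\rceil,\qquad\eta=\Big(\frac{r\log\gamma}{n_l}\Big)^{1/2},\qquad n=\Big\lfloor\frac{(1-\eta)\nu}{r}\Big\rfloor .
\]
Since $\nu\le n_l$, we have $r\log\gamma\le\log\gamma+n_l\gamma^{-1/3}\log\gamma=o(n_l)$. So $\eta\to0$. Also $\frac12\min(\nu,\gamma^{1/3})\le\nu/r\le\gamma^{1/3}$. It follows that
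\begin{equation}\label{par}
n\to\infty,\qquad n^3\le\gamma,\qquad rn/\nu\to1,\qquad n_l-mrn\ge\eta n_l=\frac{r\log\gamma}{\eta}.
\end{equation}

Choose $j$ with $4^{-j}\le n/(q\gamma)<4^{1-j}$. For large $l$, we have $1\le j=O(\log\gamma)$. Let $\theta_v$ be the number given by Lemma \ref{hub} for the hub of length $j$ with the sign of $c_v$, taken positive if $c_v=0$. Put
\[
\beta_v=\gamma\theta_v/n,\qquad q_v=\lfloor c_v/\beta_v\rfloor+1,\qquad M_l=-\sum_vq_v\beta_v\,vv^* .
\]
Then $1/(12q)\le|\beta_v|\le1/q$. Hence $1\le q_v=O(1)$, and
\begin{equation}\label{Ml}
\|M_l-M\|\le2m^2/q\le\delta .
\end{equation}

\emph{One block.} Draw $m$ cycles of length $n$ as circles bounding disjoint discs. For each $v$, draw $q_v$ hubs of length $j$, with the sign just chosen, outside these discs. For $v=e_I$, a hub has one terminal, identified with a vertex of the $I$-th cycle. Otherwise it has two terminals, identified with vertices of the $I$-th and $J$-th cycles. We call these cycle vertices \emph{ports}, and we choose them all distinct and consecutive on each cycle.

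The drawing can be chosen so that only edges from hubs to ports cross, two at a time. It can also be chosen to depend only on $m$ and the $q_v$, so that there are $O(1)$ crossings. Remove them by uncrossing. All inner vertices now have degree at most four and $|d|\le\frac52$. Split each of them. For each hub of type $e_I+\ii e_J$, orient the edge at its port on the $J$-th cycle away from that port.

Finally, join a new vertex $\zeta$ to a cycle vertex $x_*$ that is not a port, and to one vertex of a new triangle. We call the resulting graph a \emph{block}, and its vertices outside the $m$ cycles \emph{auxiliary}. A block is planar and has maximum degree three. It is connected because every $q_v\ge1$. It has $O(\log\gamma)$ auxiliary vertices.

\emph{The whole graph.} Take $r$ copies of the block, and use vertices of $B_I$ for the $I$-th cycle of each copy. By \eqref{par}, the number of unused vertices of $G_l$ is much larger than $r\log\gamma$. They supply all the auxiliary vertices, and at least $r$ are left over. Arrange all the leftover vertices in a path, and join the $r$ copies of $\zeta$ to distinct vertices of that path. These edges are bridges. So the graph is connected and planar, with maximum degree three. It has no oriented edges if $H$ is real.

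\subsection{Scaling limit}

Let $\phi$ be a function on the cycles of one block. Extend it to the hubs by Lemma \ref{hub}, and then through the three moves. The input at a port $x$ is $\phi(x)$, or $-\ii\phi(x)$ if its edge is oriented. Give $\zeta$ the value $0$ and the triangle the value $-\phi(x_*)$. Copy this function to all $r$ blocks, and set it equal to zero on the leftover path. Call the result $E\phi$.

By construction, $(2-A)E\phi$ vanishes at every vertex outside the cycles. On the cycles of each block,
\begin{equation}\label{KE}
(2-A)E\phi=L_0\phi-W\phi,\qquad W=\sum_{\text{hubs}}\theta_v\,\xi\xi^* .
\end{equation}
Here $L_0$ is the Laplacian of the cycles. For a hub with port $x$, or ports $x$ and $y$, the vector $\xi$ is $\delta_x$, $\delta_x+\delta_y$ or $\delta_x+\ii\delta_y$, according to its type $v$. The matrix $W$ has $O(1)$ non-zero entries, each of size $O(n/\gamma)$. Moreover,
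\begin{equation}\label{aux}
\sum_{x\text{ auxiliary in one block}}|E\phi(x)|^2=O(\|\phi\|_\infty^2).
\end{equation}
Indeed, the values on the hubs decay geometrically, there are $O(1)$ uncrossings, and splitting multiplies the sum of squares by a bounded factor.

For $a\in\mathbb{C}^m$, let $\tilde a$ be the function equal to $a_I$ on the $I$-th cycle. Assume $|a|\le1$; all estimates below are uniform in $a$. The function $F=-\gamma W\tilde a$ has $\ell^1$ norm $O(n)$. Its mean on the $I$-th cycle is
\[
-\frac\gamma n\sum_vq_v\theta_v\,(vv^*a)_I=(M_la)_I .
\]
So there is a unique $w$, with mean zero on each cycle, such that
\[
\gamma L_0w=\widetilde{M_la}-F .
\]
On a cycle, the first differences of $w$ sum to zero, and they differ from one another by at most $\|L_0w\|_{\ell^1}=O(n/\gamma)$. Therefore
\[
\|w\|_\infty=O(n^2/\gamma)=O(1/n).
\]
For $\phi=\tilde a+w$ we obtain
\[
\gamma(L_0-W)\phi=\widetilde{M_la}-\gamma Ww,\qquad\|\gamma Ww\|_{\ell^2}=O(n^3/\gamma)=O(1).
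\]

Put $u_l=E\phi\in\D_l$. By \eqref{KE} and \eqref{aux}, on each block, $u_l$ and $\Hl u_l$ differ by $O(1)$ in $\ell^2$ from $\tilde a$ and $\widetilde{M_la}$, extended by zero. The $r$ blocks contribute $O(rh_l)=O(1/n)$ to the squared $L^2$ error. The part of $X_k$ not covered by cycles has measure $mh_k(1-rn/\nu)\to0$. Hence, uniformly in $|a|\le1$,
\[
\|u_l-a\|+\|\Hl u_l-M_la\|\to0 .
\]

Apply this with $a=(M_l-\ii)^{-1}b$, where $|b|\le1$. Then $\|(\Hl-\ii)u_l-b\|\to0$. Since $\|(\Hl-\ii)^{-1}\|\le1$, we conclude that
\[
\|(\Hl-\ii)^{-1}P_k-(M_l-\ii)^{-1}P_k\|\to0 .
\]
For $R_l=(\Hl-\ii)^{-1}P_l$ we have $\rho(R_l,R_lP_k)\le\rho(1,P_k)$. Together with \eqref{Mdelta} and \eqref{Ml}, this gives
\[
\limsup_l\rho\big(R_l,(H-\ii)^{-1}\big)\le3\delta .
\]
Lemmas \ref{select} and \ref{Trotter} complete the proof of Theorem \ref{ThmB}. \qed

\begin{corollary}
The Wick rotation of every symmetric heat equation on $X$, with or without killing, is a scaling limit of CTQWs on connected planar unweighted graphs of maximum degree three. The scaling limits of the bi-weighted walks of \cite[Section 7]{Z} are exactly the real self-adjoint operators.
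\end{corollary}

\begin{proof}
Markovian operators are real, which gives the first statement. The bi-weighted Hamiltonians are the matrices $-A'+\operatorname{diag}(\sum_KB'_{IK})$, with $A'$ and $B'$ symmetric and entrywise non-negative. They are real, and they include $\gamma_l(2-A)$: take $A'=\gamma_lA$ and $B'=2\gamma_l\,\mathrm{Id}$.
\end{proof}

\section{Optimality of the rates and of the degree}\label{S7}

\begin{theorem}\label{ThmC}
Let an unbounded operator $H$ be the scaling limit of Farhi--Gutmann or adjacency walks on graphs of uniformly bounded degree. Then $\gamma_l\to\infty$. Moreover:
\begin{enumerate}
\item[(i)] For Farhi--Gutmann walks on connected graphs, if $1_B\in\Dom(H^{1/2})$ for some ball $B\subsetneq X$, then $\gamma_lh_l^2\to0$.
\item[(ii)] For Farhi--Gutmann walks, suppose that some ball $B\subset X$ satisfies $1_B\in\Dom(H)$, $H1_B\in L^\infty$ and $\langle H1_B,1_B\rangle>0$. Then, for all large $l$, the graph has a vertex of degree at least three.
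\item[(iii)] For adjacency walks, with or without oriented edges, $\log\gamma_l=o(n_l)$. If $H$ is not non-negative, then for all large $l$ the graph has a vertex of degree at least three.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\|\Hl\|=O(\gamma_l)$. Since $H$ is unbounded, \eqref{spec} forces $\gamma_l\to\infty$.

(i) Put $F=(1+H)^{1/2}1_B$ and $u_l=(1+\Hl)^{-1/2}P_lF$. These functions are real, $u_l\to1_B$ by Lemma \ref{Trotter}, and $\E_l(u_l)\le\|F\|^2$. Let $U_l$ be the set of vertices where $\frac14\le u_l\le\frac34$. Then
\begin{equation}\label{U}
h_l\,\#U_l\le16\|u_l-1_B\|^2\to0 .
\end{equation}
For large $l$, the sets of vertices $\{u_l<\frac14\}$ and $\{u_l>\frac34\}$ are both non-empty. A shortest path between them has at most $\#U_l+1$ edges. By the Cauchy--Schwarz inequality, $\E_l(u_l)\ge\gamma_lh_l/(4(\#U_l+1))$. Hence
\[
\gamma_lh_l^2\le4\|F\|^2h_l(\#U_l+1)\to0 .
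\]

(ii) Suppose that all degrees are at most two along a subsequence. Put $F=(1+H)1_B$, $C=\|F\|_\infty$ and $u_l=(1+\Hl)^{-1}P_lF$. Then $u_l\to1_B$ and $\Hl u_l=P_lF-u_l\to H1_B$. The resolvent is a contraction in the supremum norm, so $|u_l|\le C$ and $|\Hl u_l|\le2C$.

Each component of the graph is a cycle or a path. Extend $u_l$ from a component to $\mathbb{Z}$, periodically for a cycle and by reflection at half-integers for a path. The second differences of the extension are bounded by $2C/\gamma_l$. For every integer $s\ge1$, it follows that
\[
s\,|u_l(x+1)-u_l(x)|\le2C+Cs^2/\gamma_l .
\]
Taking $s=\lceil\sqrt{\gamma_l}\,\rceil$ shows that $u_l$ changes by $O(\gamma_l^{-1/2})$ across every edge.

Let $\varphi$ be $0$ on $(-\infty,\frac13]$, $1$ on $[\frac23,\infty)$, and linear in between. Since $\varphi(u_l)\to1_B$,
\[
\gamma_lh_l\sum_{xy\text{ edge}}\big(u_l(x)-u_l(y)\big)\big(\varphi(u_l(x))-\varphi(u_l(y))\big)
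=\langle\Hl u_l,\varphi(u_l)\rangle\to\langle H1_B,1_B\rangle>0 .
\]
Define $U_l$ as in (i), for the present $u_l$. For large $l$, only edges with both ends in $U_l$ contribute to the sum, and there are at most $\#U_l$ of them. So the left side is $O(h_l\,\#U_l)$. This tends to zero as in \eqref{U}, a contradiction.

(iii) Let $\Delta$ bound the degrees, and fix an integer $K\ge1$. Since $H$ is unbounded, there are $K$ disjoint bounded open intervals which avoid $0$ and meet its spectrum. Let them lie in $[-\Lambda,\Lambda]$. By \eqref{spec}, for large $l$ the matrix $2-A$ has at least $K$ non-zero eigenvalues of modulus at most $\Lambda/\gamma_l$.

This matrix is Hermitian with entries in $\mathbb{Z}[\ii]$, so its characteristic polynomial has integer coefficients. The product of its non-zero eigenvalues is therefore a non-zero integer. Consequently
\[
1\le(\Lambda/\gamma_l)^K(\Delta+2)^{n_l},\qquad\text{and so}\qquad\limsup_l\frac{\log\gamma_l}{n_l}\le\frac{\log(\Delta+2)}{K}.
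\]
Let $K\to\infty$. For the last claim, degrees at most two give $2-A\ge0$. If this holds for infinitely many $l$, then $H\ge0$ by \eqref{spec}.
\end{proof}

\begin{remark}
The operator $D^\alpha$ on $\mathbb{Q}_p^N$ satisfies the hypotheses of (i) and (ii), since the Fourier transform of $1_B$ is bounded and compactly supported. The hypothesis of (i) holds for every symmetric Feller semigroup. Indeed, for small $\tau$, the function $g=e^{-\tau H}1_B\in\Dom(H)$ is uniformly within $\frac13$ of $1_B$. Then $1_B=\varphi(g)$, and the domain of a Dirichlet form is stable under Lipschitz maps fixing $0$, \cite[Section 1.4]{FOT}. Thus, for every unbounded Feller generator covered by Theorem \ref{ThmA}, the conditions on the rates are necessary and sufficient for approximation on connected graphs of bounded degree.
\end{remark}

\section{Appendix: expanders with free vertices}

We use two published facts. First, there is $c_1>0$ such that, for every large $r$, some simple cubic graph on $2r$ vertices has the following property: every set $U$ of at most $r$ vertices is joined to its complement by at least $c_1\#U$ edges, \cite{Bol}. Second, by the discrete Cheeger inequality, the second smallest Laplacian eigenvalue of such a graph is at least $c_0=c_1^2/6$, \cite{Mohar}.

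\begin{lemma}\label{exp}
There is $c>0$ such that, for every large $n$, some connected graph on $n$ vertices has maximum degree three, has at least $n/2$ vertices of degree two, and satisfies
\[
c\sum_x(u(x)-\bar u)^2\le\sum_{xy\ \mathrm{edge}}(u(x)-u(y))^2
\]
for every real function $u$ with mean $\bar u$.
\end{lemma}

\begin{proof}
Take a cubic graph as above, with $r=\lfloor n/5\rfloor$. Insert one new vertex in each of its $3r$ edges, and a second one in $n-5r\le4$ of them. The result has $n$ vertices, and $n-2r\ge3n/5$ of them have degree two.

Let $e(u)$ be the right side of the inequality, and let $b$ be the mean of $u$ over the original vertices. Each original edge has become a path with at most three edges. So the sum of $(u-b)^2$ over the original vertices is at most $3e(u)/c_0$. Each new vertex is adjacent to an original one, and each original vertex has three neighbors. So the sum over the new vertices is at most $2e(u)+18e(u)/c_0$. Replacing $b$ by $\bar u$ can only decrease the total. We may take $c=(2+21/c_0)^{-1}$.
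\end{proof}

\end{document}
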